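\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\kk}{\mathbf k}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Balanced curves via polygons]{Balanced rational curves on Fano hypersurfaces\\ via polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N25, 14J45, 14M22}

\begin{abstract}
We give a short proof that, in any characteristic, a general hypersurface of
degree $d$ in $\PP^n$, where $3\le d\le n$ and $n\ge4$, contains a smooth
rational curve of any prescribed degree with balanced normal bundle. This
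recovers Ran's existence theorems for $d=n$ and $d<n$ by a single argument and
removes their restrictions on the degree of the curve. The curves are
smoothings of a chain of lines wound around a fixed polygon.
\end{abstract}
\maketitle

How many general points of a hypersurface $X\subset\PP^n$ of degree $d\le n$
can be joined by a rational curve of degree $e$? The normal bundle of a smooth
such curve has rank $n-2$ and degree $e(n+1-d)-2$, so one expects to reach $q$
points exactly when
\begin{equation}\label{expected}
e(n+1-d)-2\ \ge\ (q-1)(n-2).
\end{equation}
A bundle $\bigoplus\OO(a_j)$ on $\PP^1$ is \emph{balanced} if the $a_j$ differ
from one another by at most $1$, and a rational curve on $X$ is balanced if its
normal bundle is. One balanced curve of degree $e$ suffices to confirm the
expectation. Following \cite{ran}, we call $X$ \emph{separably rationally
$(q-1,e)$-connected} if, for some family of rational curves of degree $e$, the
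$q$-point evaluation map to $X^q$ is dominant and separable.

Zhu \cite{zhu} used a configuration of lines to show that a general Fano
hypersurface is separably rationally connected. Balanced curves of degree
$e\le n$ were found for $d\ge3$ by Coskun and Riedl \cite{cr}, and Ran
\cite{ran-low} went up to $e\le 2n-2$. Curves of arbitrarily high degree were
obtained by Ran in \cite{ran}. His theorems give a balanced rational curve of
degree $e$ on a general $X$ when $d=n\ge4$ and $e\ge n-1$, and also when
$3\le d<n$ and $e$ is \emph{accessible}, meaning that
\[
\fl{\frac{e-de_0}{n-d}}+e=e_0+\fl{\frac{2e_0-2}{d-2}}
\quad\text{for some integer $e_0$ with } d-1\le e_0\le e.
\]
The proofs break $X$ into two components, in a different way in each case, and
apply a smoothing theorem for bundles on combs. An appendix by Chang estimates
how many degrees are accessible. These degenerations are taken further in
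\cite{ran-int, ran-hol}; see \cite{survey} for a recent survey.

We prove the following for all $3\le d\le n$ with $n\ge4$, in any
characteristic. The open set of `general' hypersurfaces may depend on $e$.
\begin{itemize}
\item For every $e\ge1$, a general $X$ contains a smooth balanced rational
curve of degree $e$ (Theorem \ref{main}).
\item A general $X$ is separably rationally $(q-1,e)$-connected if and only if
\eqref{expected} holds (Corollary \ref{connected}).
\end{itemize}
Both of Ran's existence theorems are special cases. As every $e$ and $q$ is
covered, the count of accessible degrees is no longer needed, and we do not
revisit it.

The idea is to let a chain of $e$ lines run round and round the polygon
$\Gamma$ through the coordinate points of $\PP^n$. However large $e$ may be, a
hypersurface need only contain $\Gamma$ in order to receive the chain, and the
normal bundle of $\Gamma$ in it can be prescribed with great freedom. We
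prescribe one whose summands take turns at having degree $1$. The normal bundle
of the chain is then a sum of line bundles whose degrees differ by at most $1$
on every subchain, and ordinary semicontinuity finishes the proof. There are no
reducible ambient spaces, and no vanishing or maximal rank theorems are quoted.
Nor do we use the balancedness of general rational curves in projective space,
which enters in \cite{ran} and can fail in characteristic $2$
\cite[\S3]{clv}.

Our way of prescribing a normal bundle is borrowed from Coskun and Riedl, who
use it for rational normal curves: embed the desired bundle in the normal bundle
in $\PP^n$, then lift the quotient map to an equation
(\cite[Lemma 2.1, Theorem 3.1]{cr}; see also \cite{mioranci}). Lemma \ref{lift}
is a cyclic version of their monomial count for a chain of coordinate lines
\cite[Lemma 3.2]{cr}. Bundles with evenly spread degrees, like the one in
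\S\ref{bundles}, are familiar from the classification of simple bundles on
cycles of projective lines \cite{bdg}, \cite[\S3]{pol}. Balanced bundles on
chains appear in \cite{ran-low}, and cycles of rational curves are used in
\cite{ran-hol} to study curves of positive genus. What is added here is the
winding, which lets one fixed curve produce rational curves of all degrees.

Standard material is collected in \S\ref{prelim}. The bundle is written down in
\S\ref{bundles} and realized on a hypersurface in \S\ref{hypersurfaces}. The
main results are deduced in \S\ref{results}.

\section{Preliminaries}\label{prelim}
The ground field $\kk$ is algebraically closed, of any characteristic. The
fibre of a bundle $E$ at $p$ is written $E_p$, its dual $\check E$, and a sum of
$a$ copies $aE$.

\subsection{Numerology}
Throughout, $3\le d\le n$ and $n\ge4$. Put
\[ r=n-2,\qquad b=n+1-d. \]
Then $r\ge2$ and $1\le b\le r$, with $b=r$ exactly when $d=3$.

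\subsection{Chains}
A \emph{chain} is a nodal curve $C=C_0\cup\dots\cup C_{e-1}$ with
$C_i\simeq\PP^1$, in which $C_{i-1}$ meets $C_i$ in one point $q_i$ and there
are no other intersections. Subchains are understood to be connected.

\begin{lem}\label{chain}
Let $C$ be a chain.

(i) A bundle which is globally generated on each component of $C$ is globally
generated.

(ii) A line bundle $M$ of degree $\ge-1$ on every subchain has $H^1(M)=0$.
\end{lem}
\begin{proof}
For (i), extend a section from one component to the next. For (ii), suppose
$H^1(M)\ne0$, so that $\omega_C\otimes\check M$ has a section $s\neq0$. Let the
subchain $D$ be a connected component of the support of $s$. Since $s$ vanishes
where $D$ meets the rest of $C$, it gives a section of
$\omega_D\otimes\check M$, nonzero on every component of $D$. Hence
$-2-\deg M|_D\ge0$, a contradiction.
\end{proof}

\subsection{Smoothing}
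We use the basic deformation theory of the Hilbert scheme
\cite[\S I.2]{kollar}. Let $Y\to B$ be flat and projective, and let $C$ be a
projective nodal curve in the smooth locus of a fibre $Y_0$. If
$H^1(N_{C/Y_0})=0$, the relative Hilbert scheme is smooth over $B$ at $[C]$,
with relative tangent space $H^0(N_{C/Y_0})$. Recall also that at a node the
sheaf $T^1_C$ is a length-one quotient of $N_{C/Y_0}$, and that a section smooths
the node to first order when its image there is nonzero.

If $f$ maps $C$ to a smooth variety and is an embedding locally on $C$, the
local normal bundles glue to a bundle $N_f$ on $C$.

\begin{lem}\label{smoothing}
Let $f$ be a map from a chain $C$ to the smooth locus of a hypersurface
$X_0\subset\PP^n$ of degree $d$, which is an embedding locally on $C$. Assume
that $N_f$ is generated by global sections at the nodes and that
\[ H^1(N_f)=H^1(\check N_f\otimes N_f)=0. \]
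Then $f$ deforms to an unramified map from $\PP^1$ to a general hypersurface of
degree $d$, with balanced normal bundle.
\end{lem}
\begin{proof}
Choose an embedding $\iota$ of $C$ in a projective space $P$. Then $(f,\iota)$
embeds $C$ in $X_0\times P$, and there is an exact sequence
\begin{equation}\label{graph}
0\to\iota^*T_P\to N_{C/X_0\times P}\to N_f\to0.
\end{equation}
The left term is globally generated, so it has $H^1=0$ because $H^1(\OO_C)=0$.
Thus the middle term has $H^1=0$ and is generated by global sections at the
nodes.

Let $Y$ be the product of $P$ with the universal hypersurface over
$B=|\OO_{\PP^n}(d)|$. In the relative Hilbert scheme, $[C]$ has an irreducible
neighborhood $S$ which is smooth over $B$, hence smooth and dominant over $B$.
Each node is smoothed by some tangent vector to $S$, so the general member
$C_s\subset X_s\times P$ is a smooth rational curve. After shrinking $S$, the
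projections $f_s:C_s\to X_s$ are unramified, and by the relative form of
\eqref{graph} the $N_{f_s}$ form a bundle on the universal curve.
Semicontinuity gives $H^1(\check N_{f_s}\otimes N_{f_s})=0$ for general $s$. On
$\PP^1$ this says that $N_{f_s}$ is balanced.
\end{proof}

\subsection{The polygon and its normal bundle}\label{polygon}
Index the homogeneous coordinates $x_i$ and the coordinate points $p_i$ of
$\PP^n$ by $i\in\ZZ/(n+1)$. The \emph{polygon} $\Gamma$ is the union of the
lines $L_i=\overline{p_ip_{i+1}}$. We call the $L_i$ its \emph{sides} and the
$p_i$ its \emph{vertices}. In the affine chart $x_i=1$, the ideal of $\Gamma$ is
generated by the regular sequence
\begin{equation}\label{equations}
x_{i-1}x_{i+1},\qquad x_m\quad(m\ne i-1,i,i+1).
\end{equation}
So $N=N_{\Gamma/\PP^n}$ is a bundle of rank $r+1$, and evaluation on the first
generator defines a functional
\[ \tau_i:N_{p_i}\to\kk. \]
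The ideal of $L_i$ has the same generators with $x_{i-1}$ in place of
$x_{i-1}x_{i+1}$, and $x_{i+1}$ is a coordinate on $L_i$ vanishing at $p_i$. The
situation for $L_{i-1}$ is symmetric. Hence, for either side $L$ through $p_i$,
\begin{equation}\label{branch}
N_{L/\PP^n}=\ker\big(\tau_i:N|_L\to\kk(p_i)\big)\quad\text{near }p_i.
\end{equation}
In particular $N$ has degree $(n-1)+2=n+1$ on every side.

\subsection{Winding chains}
For $e\ge1$, the \emph{winding chain} of degree $e$ is the map
\[ f:C=C_0\cup\dots\cup C_{e-1}\to\Gamma \]
that takes $C_i$ isomorphically to $L_i$ and the node $q_i$ to $p_i$. Its
\emph{ends} are the points $q_0\in C_0$ and $q_e\in C_{e-1}$ over $p_0$ and
$p_e$. Away from the ends $f$ is a local isomorphism, and at an end it is the
inclusion of one branch.

\section{Bundles on winding chains}\label{bundles}
By a \emph{marked bundle} we mean a bundle $E$ on $\Gamma$ whose restriction to
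every side is $b\OO(1)\oplus(r-b)\OO$, together with a nonzero functional
$\alpha_i$ on each $E_{p_i}$. On the winding chain of degree $e$ it determines
the bundle
\[
E^-=\ker\big((\alpha_0,\alpha_e):f^*E\to\kk(q_0)\oplus\kk(q_e)\big).
\]

\begin{prop}\label{rigid}
For every $e\ge1$ there is a marked bundle such that $E^-$ is generated by
global sections at the nodes of $C$ and
\[H^1(E^-)=H^1(\check E^-\otimes E^-)=0.\]
\end{prop}
\begin{proof}
For $j\in\ZZ/r$ set
\[ \delta_j=\fl{\frac{j+b}r}-\fl{\frac jr}\in\{0,1\}. \]
Exactly $b$ of the $\delta_j$ equal $1$. On each side $L_i$ take the bundle
$\bigoplus_{j\in\ZZ/r}\OO(\delta_j)$, and trivialize the fibre of $\OO(1)$ at
each vertex $p_i$ by $x_i$. Fix $\lambda\in\kk^*$ with $\lambda^e\ne1$. Define
$E$ by gluing, at every $p_i$, summand $j$ on $L_{i-1}$ to summand $j+b$ on
$L_i$, using the scalar $\lambda$ if $j=0$ and $1$ otherwise. Let $y_j$ be the
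coordinates on $E_{p_i}$ given by the summands on $L_i$, and put
\[ \alpha_i=y_{-1}+y_0. \]
Following the summands along the chain, we get
$f^*E=\bigoplus_{j\in\ZZ/r}E_j$, where the line bundle $E_j$ restricts on $C_i$
to summand $j+ib$.

We claim that, after an automorphism of $f^*E$, the functional at $q_0$ is the
projection to $E_{-1}$ and the functional at $q_e$ is the projection to
$E_{-eb}$.

\underline{Case 1}: $b<r$. At $q_0$ the functional involves just $E_{-1}$ and
$E_0$, whose degrees on $C_0$ are $\delta_{-1}=1$ and $\delta_0=0$. So there is
a map $h:E_0\to E_{-1}$ on $C_0$ which vanishes at $q_1$ and has any given value
at $q_0$. Extend it by zero. For the right value we have
$y_{-1}\circ(1+h)=y_{-1}+y_0$ at $q_0$, while the automorphism $1+h$ is the
identity at $q_e$. At $q_e$ the functional involves just $E_{-eb}$ and
$E_{-1-eb}$, whose degrees on $C_{e-1}$ are $\delta_{-b}=1$ and
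$\delta_{-1-b}=0$, so the same argument applies there.

\underline{Case 2}: $b=r$. Now every $E_j$ is isomorphic to $f^*\OO(1)$, so
$f^*E\simeq\kk^r\otimes f^*\OO(1)$. In the coordinates $u_j$ on $\kk^r$ that
agree with the $y_j$ at $q_0$, the two functionals are $u_{-1}+u_0$ and
$u_{-1}+\lambda^eu_0$. They are independent, so a constant matrix takes them to
$u_{-1}$ and $u_0=u_{-eb}$. This proves the claim.

Consequently $E^-\simeq\bigoplus M_j$, where $M_j$ is obtained from $E_j$ by
twisting by $-q_0$ if $j\equiv-1$ and by $-q_e$ if $j\equiv-eb\pmod r$. Put
\[ \beta_0=1,\qquad \beta_i=ib\quad(0<i<e),\qquad \beta_e=eb-1. \]
Then the degree of $M_j$ on the subchain from $q_i$ to $q_{i'}$ is
\begin{equation}\label{degree}
\fl{\frac{j+\beta_{i'}}r}-\fl{\frac{j+\beta_i}r}.
\end{equation}
Indeed, the degrees of $E_j$ telescope, and the corrections $+1$ in $\beta_0$
and $-1$ in $\beta_e$ account exactly for the two twists.

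Whatever $j$ is, \eqref{degree} equals $(\beta_{i'}-\beta_i)/r$ rounded up or
down. So each $\check M_j\otimes M_{j'}$ has degree $\ge-1$ on every subchain,
and $H^1(\check E^-\otimes E^-)=0$ by Lemma \ref{chain}. If $e\ge2$, the
sequence $\beta_i$ is nondecreasing, so all the degrees \eqref{degree} are
$\ge0$. By the same lemma, $E^-$ is then globally generated with $H^1=0$. If
$e=1$ there are no nodes, and $\beta_1-\beta_0\ge-1$ gives $H^1(E^-)=0$.
\end{proof}

\begin{example}
For curves of degree $7$ on a quartic threefold, $\Gamma$ is a pentagon, $r=2$
and $b=1$. The summands $M_0$ and $M_1$ have multidegrees $(0,1,0,1,0,1,0)$ and
$(0,0,1,0,1,0,0)$, and their sum smooths to $\OO(3)\oplus\OO(2)$.
\end{example}

\section{Hypersurfaces through the polygon}\label{hypersurfaces}
We now show that every $E^-$ is the normal bundle of the winding chain in some
hypersurface. A form $F$ of degree $d$ vanishing on $\Gamma$ induces a map
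$N\to\OO_\Gamma(d)$, and the first step is to see that all maps arise in this
way.

\begin{lem}\label{lift}
The map $H^0(\II_\Gamma(d))\to H^0((\II_\Gamma/\II_\Gamma^2)(d))$ is surjective.
\end{lem}
\begin{proof}
Call a monomial of degree $d$ \emph{visible} on $L_i$ if it does not lie in
$\II_{L_i}^2$, that is, if its degree in $x_i,x_{i+1}$ is at least $d-1$. Let
$\psi$ be a section of $(\II_\Gamma/\II_\Gamma^2)(d)$. Its image in
$(\II_{L_i}/\II_{L_i}^2)(d)\simeq(n-1)\OO_{L_i}(d-1)$ is represented by a form
\[ F_i=\sum_{m\ne i,i+1}x_m\,g_{im}(x_i,x_{i+1}). \]

Suppose a monomial is visible on two sides. Since $2(d-1)>d$, these sides share
a vertex, so they are $L_{i-1}$ and $L_i$ for some $i$. On the affine chart
$x_i=1$, represent $\psi$ by a polynomial $G$. There $G\equiv F_{i-1}$ modulo
$\II_{L_{i-1}}^2$ and $G\equiv F_i$ modulo $\II_{L_i}^2$. These are monomial
ideals, so our monomial has the same coefficient in $F_{i-1}$ as in $F_i$,
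namely that of its dehomogenization in $G$.

We may therefore choose a form $F$ in which, for every $i$, each monomial
visible on $L_i$ has the same coefficient as in $F_i$. Then $F\equiv F_i$ modulo
$\II_{L_i}^2$ for all $i$. So $F$ vanishes on $\Gamma$ and induces $\psi$ away
from the vertices. It does so everywhere, because $\II_\Gamma/\II_\Gamma^2$ is
locally free on the reduced curve $\Gamma$.
\end{proof}

\begin{prop}\label{realize}
For every marked bundle $E$ there is a hypersurface $X_0$ of degree $d$,
containing $\Gamma$ and smooth along it, such that the winding chain
$f:C\to X_0$ has $N_f\simeq E^-$.
\end{prop}
\begin{proof}
The line bundle $\det N\otimes\det\check E$ has degree $n+1-b=d$ on each side.
The line bundles on $\Gamma$ of degree $0$ on each side form the divisible group
$\kk^*$, and they become trivial on $C$. Twisting $E$ by one of them does not
change $E^-$, so we may assume
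\begin{equation}\label{det}
\det N\otimes\det\check E\simeq\OO_\Gamma(d).
\end{equation}

\underline{Step 1}: a supply of maps $E\to N$.

Let $\partial_m\in H^0(N(-1))$ be the image of $\partial/\partial x_m$. It
vanishes on the two sides through $p_m$, being tangent to them. It is killed by
every $\tau_i$, since $x_{i-1}x_{i+1}$ vanishes to order $2$ at $p_i$. At a point
of $L_i$ other than a vertex, the $\partial_m$ with $m\ne i,i+1$ form a basis of
the fibre. At $p_i$, those with $m\ne i-1,i,i+1$ form a basis of $\ker\tau_i$.

Next, define $\sigma_i$ to be
\[
\frac{x_i}{x_{i-1}}\,\partial_{i+1}\ \text{ on }L_{i-1},\qquad
\frac{x_i}{x_{i+1}}\,\partial_{i-1}\ \text{ on }L_i,\qquad
0\ \text{ on the other sides}.
\]
In the chart $x_i=1$ this sends the first generator in \eqref{equations} to $1$
and the others to $0$, so it is regular there, with $\tau_i(\sigma_i)=1$. It
vanishes at $p_{i\pm1}$ because of the factor $x_i$. Thus
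$\sigma_i\in H^0(N(-1))$.

Each of the sections $s=\partial_m,\sigma_i$ is supported on a chain
$D\subsetneq\Gamma$ and vanishes where $D$ meets the other sides. For any section
$h$ of $\check E(1)|_D$, the product $hs$ therefore extends by zero to a map
$E\to N$. By Lemma \ref{chain}(i), the value of $h$ at any one point of $D$ can
be chosen freely.

\underline{Step 2}: embedding $E$ in $N$.

Let $A$ be the affine space of maps $\phi:E\to N$ such that
$\tau_i\circ\phi_{p_i}=\alpha_i$ for all $i$. It is nonempty, since it contains
$\sum h_i\sigma_i$ when $h_i(p_i)=\alpha_i$, and it is stable under adding the
maps $h\partial_m$. Hence, if $p$ is not a vertex, the evaluation
$A\to\Hom(E_p,N_p)$ is surjective. The non-injective maps
$\kk^r\to\kk^{r+1}$ have codimension $2$ and $\Gamma$ is a curve, so a general
$\phi\in A$ is injective at all such $p$. At a vertex $p_i$ we can add to
$\phi_{p_i}$ an arbitrary map from $E_{p_i}$ to the $r$-dimensional space
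$\ker\tau_i$, so a general $\phi$ is injective there too. Its cokernel is then a
line bundle, and by \eqref{det} we have an exact sequence
\[
0\to E\xrightarrow{\ \phi\ }N\xrightarrow{\ \psi\ }\OO_\Gamma(d)\to0.
\]

\underline{Step 3}: the hypersurface.

By Lemma \ref{lift}, $\psi$ is induced by a form $F$ vanishing on $\Gamma$. Let
$X_0=\{F=0\}$. As $\psi$ is surjective, $X_0$ is smooth at the smooth points of
$\Gamma$. Near $p_i$, write $F=a\,x_{i-1}x_{i+1}+\sum c_mx_m$ in terms of
\eqref{equations}. If $X_0$ were singular at $p_i$, all the $c_m$ would vanish
there, and $\psi_{p_i}$ would be a nonzero multiple of $\tau_i$. This would force
$\alpha_i=\tau_i\circ\phi_{p_i}=0$, which is excluded.

So $X_0$ is smooth along $\Gamma$, and $\phi$ identifies $E$ with
$\ker\psi=N_{\Gamma/X_0}$ and $\alpha_i$ with the restriction of $\tau_i$. Away
from the ends of $C$ we have $N_f=f^*N_{\Gamma/X_0}$. At an end over $p_i$,
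intersecting \eqref{branch} with $\ker\psi$ shows that $N_f$ is the subsheaf of
$f^*E$ cut out by $\alpha_i$. Hence $N_f\simeq E^-$.
\end{proof}

\section{The case $3\le d\le n$}\label{results}

\begin{thm}\label{main}
Let $3\le d\le n$, $n\ge4$ and $e\ge1$. Over any algebraically closed field, a
general hypersurface $X\subset\PP^n$ of degree $d$ contains a smooth irreducible
rational curve of degree $e$ with balanced normal bundle.
\end{thm}

\begin{cor}\label{connected}
For $q\ge1$, such an $X$ is separably rationally $(q-1,e)$-connected if and only
if $eb-2\ge(q-1)r$. In that case the smooth balanced rational curves of degree
$e$ through $q$ general points form a nonempty smooth scheme of dimension
$eb-2-(q-1)r$. In particular, for every $q$, the least degree of a separable
family of rational curves joining $q$ general points of a general $X$ is
\[ \left\lceil\frac{(q-1)(n-2)+2}{n+1-d}\right\rceil. \]
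\end{cor}
In characteristic $0$ separability is automatic. In positive characteristic the
lower bound is asserted for separable families only.

\begin{proof}[Proof of Corollary]
This is the usual argument (cf.\ \cite{ran}). Suppose $eb-2\ge(q-1)r$, and let
$R\subset X$ be a smooth balanced rational curve of degree $e$. All summands of
$N_{R/X}$ have degree $\ge q-1$, so $H^1(N_{R/X}(-Z))=0$ for every set $Z$ of $q$
points of $R$. Hence the space of such curves with $q$ distinct marked points,
which is nonempty by the theorem, is smooth over $X^q$. Its fibres have
dimension $h^0(N_{R/X}(-Z))=eb-2-(q-1)r$.

Conversely, let $g:\PP^1\to X$ be the normalization of a general member of a
family whose evaluation map is dominant and separable. The normal sheaf of $g$
modulo torsion has rank $r$ and degree $\le eb-2$, and its global sections take
arbitrary values at $q$ general points. So each of its summands has degree
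$\ge q-1$, whence $eb-2\ge(q-1)r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the marked bundle of Proposition \ref{rigid} and the hypersurface $X_0$
given for it by Proposition \ref{realize}. The winding chain $f:C\to X_0$ of
degree $e$ satisfies the hypotheses of Lemma \ref{smoothing}. It therefore
deforms to an unramified map $g:\PP^1\to X$ of degree $e$, with $X$ general and
$N_g$ balanced.

It remains to make $g$ an embedding. If $e\le n$, then $f$ is an embedding, and
so is its general deformation. If $e>n$, then $\deg N_g=eb-2\ge r$, so the
balanced bundle $N_g$ is ample. Then $g^*T_X$, an extension of $N_g$ by
$\OO(2)$, is ample as well. On a smooth projective variety of dimension $\ge3$,
a general deformation of a map from $\PP^1$ with this property is an embedding
\cite[II.3.14.3]{kollar}. Balancedness is an open condition, so this deformation
is the required curve.
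\end{proof}

\end{document}
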